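\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\pb}{\textsc{Validity}}
\newcommand{\Order}{\mathrm{O}}
\newcommand{\XML}{\mathrm{XML}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\cl}[1]{\overline{#1}}

\title{Validating XML Documents with External Memory\\ by Halving the Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Konrad and Magniez showed that an XML document of size $N$ can be validated against any DTD by a
deterministic streaming algorithm with $\Order(\log N)$ bidirectional passes, $\Order(\log^2 N)$
space and three auxiliary streams.

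We give a short, self-contained proof of this theorem. It rests on one observation: writing the
odd levels of a document before its even levels halves the depth, and takes one bit of memory.
The resulting algorithm is a finite automaton with two auxiliary streams. On a document of depth
$h\le N$ it makes $3\lceil\log h\rceil+6$ passes, all from left to right.
\end{abstract}

\section{Introduction}

A streaming algorithm accesses its input only through sequential passes, and keeps little of it in
memory. In the model with external memory~\cite{ghs09}, it may also write and read a constant number
of auxiliary streams, and the passes over all streams are counted.

A basic task on an XML document is to validate it against a Document Type Definition (DTD): at each
node, the labels of the children must match a regular expression that depends on the label of the
node. Segoufin and Vianu~\cite{sv02} and Segoufin and Sirangelo~\cite{ss07} studied the DTDs for
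which one pass of a finite automaton is enough. For general DTDs, $p$ passes without auxiliary
streams need space $\Omega(N/p)$, see~\cite{km13}.

The main result of Konrad and Magniez~\cite[Corollary~1]{km13} is that three auxiliary streams bring
the space down to $\Order(\log^2 N)$, with $\Order(\log N)$ bidirectional passes and
$\Order(\log N)$ processing time per letter. Their proof has three stages. A merge sort with
separator tags and a special merge rule computes the First-Child-Next-Sibling encoding of the
document. The encoding is then annotated with automaton states. Finally it is given to a validator
for binary trees, which prunes a stack according to subtree sizes and runs once in each direction.

In Section~\ref{sec:general} we prove this result (\textbf{Corollary~\ref{cor:main}}) without any of
these stages. We first record the label of each node as text in its parent, so that a node can be
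checked from its own tags and text alone. The nodes can then be moved freely. We write down those of
odd depth, followed by those of even depth, and get a document of half the depth
(\textbf{Lemma~\ref{lem:halving}}). After logarithmically many rounds nothing is nested any more, and
one pass checks all nodes. The algorithm needs only constant space, constant time per letter, two
auxiliary streams and left-to-right passes (\textbf{Theorem~\ref{thm:main}}).

Several ingredients are classical. Sorting brackets by nesting depth is a folklore way of matching
them (see for instance~\cite{futhark}), and listing children level by level underlies Jacobson's
representation of trees~\cite{jacobson89}. Our rounds amount to a radix sort by depth, least
significant bit first~\cite[Section~5.2.5]{knuth}. The point of Lemma~\ref{lem:halving} is that the
keys need not be computed or stored, since the next bit can always be read off the rearranged
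document. We know of no earlier occurrence of this argument. On Turing machine tapes, constant memory
and $\Order(\log N)$ passes could also be derived from Chen and Yap's general simulation of
space-bounded machines~\cite{cy91,hs08}, which writes out many copies of all machine configurations
on tapes of polynomial length. Our streams hold $3N-1$ letters for a tree with $N$ nodes, and our
proof uses none of the cited results.

\section{Preliminaries}

Throughout, $\Sigma$ is a finite alphabet of labels, and logarithms are in base $2$.

\subsection{Streaming model}

We work in the model of~\cite{km13}. An algorithm has an internal memory, whose size is its
\emph{space}, a read-only input stream, and some auxiliary streams. The streams have independent
heads. A \emph{pass} is one sequential scan of one stream, either for reading or for writing, and we
count the total number of passes. The \emph{processing time per letter} bounds the time between two
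consecutive read or write operations. A \emph{bidirectional} algorithm scans in both directions, and
a \emph{unidirectional} one only from left to right.

We assume that the end of a stream can be recognized, say by an end marker. Counting letters instead
would add $\Order(\log N)$ bits of space, which does not affect Corollary~\ref{cor:main}.

\subsection{XML documents}

Trees are ordered, unranked and labeled by $\Sigma$. Each label $a$ has an \emph{opening tag} $a$ and
a \emph{closing tag} $\cl{a}$. A tree $t$ with root label $a$ and subtrees $t_1,\dots,t_k$ is written
as
\[
  \XML(t)=a\;\XML(t_1)\cdots\XML(t_k)\;\cl{a}.
\]
The root has \emph{depth} $1$, its children have depth $2$, and so on. We write $N$ for the number of
nodes of $t$, and $h\le N$ for their largest depth.

A \emph{DTD} $D$ assigns to each $a\in\Sigma$ a regular expression $D(a)$ over $\Sigma$. A tree is
\emph{valid} if, for each of its nodes, the word formed by the labels of the children matches
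$D(a)$, where $a$ is the label of the node.

\begin{definition}[\pb]
Given $\XML(t)$ on the input stream, decide whether $t$ is valid for $D$.
\end{definition}

As in~\cite{km13}, the DTD is arbitrary but fixed, and its description is not charged to the space.
We fix a deterministic finite automaton $A_a$ for each expression $D(a)$.

\section{Validity of general trees}\label{sec:general}

\subsection{Preparation}

For each $a\in\Sigma$ we introduce a new \emph{text letter} $\dot a$. A \emph{document} is a word of
tags and text letters in which the tags are well-parenthesized, and every text letter lies between
two matching tags. A \emph{node} is a pair of matching tags. Its \emph{depth} is one plus the number
of other nodes enclosing it, and the depth of a document is the largest depth of a node. A document
may have several nodes of depth $1$.

Every letter has an \emph{owner}. A tag is owned by its node, and a text letter by the innermost node
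enclosing it. The \emph{block} of a node is the subsequence of the letters that it owns. It has the
form
\[
  a\;\dot b_1\cdots\dot b_k\;\cl{a},
\]
and we call it \emph{valid} if $b_1\cdots b_k$ matches $D(a)$.

\begin{fact}\label{fact:text}
In $\XML(t)$, insert $\dot a$ just before every opening tag $a$, except for the tag of the root. The
result $Y_0$ is a document of depth $h$, and $t$ is valid if and only if all blocks of $Y_0$ are
valid.
\end{fact}

\begin{proof}
The nodes of $Y_0$ are those of $t$, with the same depths. The letter inserted before a node is owned
by its parent. Hence the text in the block of a node lists the labels of its children, in order.
\end{proof}

\subsection{Halving the depth}

For a document $Y$, let $\odd(Y)$ be the subsequence of the letters whose owner has odd depth, and
let $\even(Y)$ be the subsequence of the other letters. Figure~\ref{fig:example} gives an example.

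\begin{lemma}\label{lem:halving}
If $Y$ is a document of depth $m$, then $\odd(Y)\,\even(Y)$ is a document of depth
$\lceil m/2\rceil$ with the same blocks as $Y$.
\end{lemma}

\begin{proof}
Erase the block of one node from a document. The remaining tags are matched as before, and every
remaining letter keeps its owner. So we obtain a document in which the other blocks are unchanged.
By repeating this, we see that $\odd(Y)$ and $\even(Y)$ are documents, and that each block of $Y$
survives unchanged in exactly one of them.

A node of depth $d$ in $Y$ is enclosed by one node of each depth $1,\dots,d-1$. Its new depth is
therefore the number of integers in $\{1,\dots,d\}$ with the same parity as $d$, which is
$\lceil d/2\rceil$. Finally, concatenating two documents changes neither blocks nor depths.
\end{proof}

\begin{figure}[h]
\[
\begin{array}{rcl}
\XML(t) &=& r\,a\,b\,c\,\cl{c}\,\cl{b}\,d\,\cl{d}\,\cl{a}\,e\,\cl{e}\,\cl{r}\\[6pt]
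Y_0 &=& r\,\dot a\,a\,\dot b\,b\,\dot c\,c\,\cl{c}\,\cl{b}\,\dot d\,d\,\cl{d}\,\cl{a}\,
        \dot e\,e\,\cl{e}\,\cl{r}\\[6pt]
Y_1 &=& \underbrace{r\,\dot a\,b\,\dot c\,\cl{b}\,d\,\cl{d}\,\dot e\,\cl{r}}_{\odd(Y_0)}\quad
        \underbrace{a\,\dot b\,c\,\cl{c}\,\dot d\,\cl{a}\,e\,\cl{e}}_{\even(Y_0)}\\[20pt]
Y_2 &=& \underbrace{r\,\dot a\,\dot e\,\cl{r}\;\;a\,\dot b\,\dot d\,\cl{a}\;\;e\,\cl{e}}_{\odd(Y_1)}\quad
        \underbrace{b\,\dot c\,\cl{b}\;\;d\,\cl{d}\;\;c\,\cl{c}}_{\even(Y_1)}
\end{array}
\]
\caption{The tree $t=r(a(b(c),d),e)$. The documents $Y_0,Y_1,Y_2$ have depths $4,2,1$. In $Y_2$, every
block is contiguous.\label{fig:example}}
\end{figure}

\subsection{Checking validity}

A document of depth $1$ is the concatenation of its blocks, so its blocks can be checked one after
the other. Algorithm~\ref{alg:main} halves the depth until it reaches this case.

\begin{algorithm}[H]\small
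\caption{Validity of general trees\label{alg:main}}
\begin{algorithmic}[1]
\REQUIRE $\XML(t)$ on the input stream, auxiliary streams $S$ and $T$
\STATE copy the input onto $S$, inserting $\dot a$ before every opening tag $a$ but the first
       \label{line:text}
\REPEAT
  \STATE read the document $Y$ on $S$ twice, and write $\odd(Y)\,\even(Y)$ onto $T$
         \label{line:split}
  \STATE exchange the names $S$ and $T$
\UNTIL{$\even(Y)$ was empty}
\STATE read $S$, and accept if and only if all its blocks are valid \label{line:check}
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} decides $\pb$ deterministically with $3\lceil\log h\rceil+6$ unidirectional
passes, space $\Order(1)$, $\Order(1)$ processing time per letter, and $2$ auxiliary streams.
\end{theorem}

\begin{proof}
We start with correctness. By Lemma~\ref{lem:halving}, after $i$ iterations $S$ holds a document of
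depth $\lceil h/2^i\rceil$ with the same blocks as $Y_0$. Since $\even(Y)$ is empty exactly when $Y$
has depth $1$, the loop stops after $\lceil\log h\rceil+1$ iterations, with a document of depth $1$.
By Fact~\ref{fact:text}, line~\ref{line:check} accepts if and only if $t$ is valid.

We turn to the resources. Line~\ref{line:text} takes one read pass and one write pass.

For line~\ref{line:split} we keep one bit, which is $0$ at the start of a read pass. We flip it just
before handling an opening tag, and just after handling a closing tag. When a letter is handled, the
bit is thus the parity of the depth of its owner. The first read pass copies the letters with bit
$1$. The second one appends the letters with bit $0$, and notes whether there are any. This makes two
read passes on $S$ and one write pass on $T$.

Line~\ref{line:check} takes one pass, because the blocks are now contiguous. On an opening tag $a$ we
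start $A_a$, on a text letter $\dot b$ we feed it $b$, and on a closing tag we reject unless it is in
an accepting state.

In total there are $2+3(\lceil\log h\rceil+1)+1$ passes. The memory holds one automaton state and a
constant number of letters and bits, and each letter is handled in constant time.
\end{proof}

\noindent\textbf{Remark.} Following~\cite{km13}, we assumed that the input is well-formed. With
$\Order(\log N)$ space, the same passes can test this too. During line~\ref{line:text}, a counter
verifies that the input is the sequence of a tree when labels are ignored: opening tags must
outnumber closing tags in every nonempty proper prefix, and the totals must agree. The proof of
Lemma~\ref{lem:halving} does not use labels, so the blocks still become contiguous.
Line~\ref{line:check} can then compare the labels of the two tags of each block.

\medskip
We have $h\le N$, and Algorithm~\ref{alg:main} may be given an idle backward pass and an unused third
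stream. So Theorem~\ref{thm:main} contains the main result of~\cite{km13}.

\begin{corollary}[Konrad and Magniez]\label{cor:main}
For every DTD, $\pb$ can be decided by a deterministic bidirectional streaming algorithm that uses
$3$ auxiliary streams, $\Order(\log N)$ passes, $\Order(\log^2 N)$ space and $\Order(\log N)$
processing time per letter.
\end{corollary}

\end{document}
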